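\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ER}{\exists\mathbb{R}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Gb}{\overline{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\epsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\Quad}{\textsc{Quad}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\textbf{Wyner's Common Information, the Exact Common Information Rate
and the Common Entropy\\ Are $\ER$-Hard to Compute}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

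\begin{abstract}
Three quantities measure the randomness that two parties must share in order to
generate a pair $(X,Y)$ with a finite joint distribution $p$: Wyner's common
information $J(p)$, the exact common information rate $\Gb(p)$, and the common
entropy $G(p)$. Bruno and Vaccaro proved that $J$ and $G$ are NP-hard to compute.
They asked whether the two threshold problems belong to NP, and how hard it is to
compute $\Gb$. We prove that comparing any of the three quantities with a given
integer is hard for the existential theory of the reals. Hence none of these
problems is in NP unless $\NP=\ER$. We also prove a matching upper bound: making
the comparison up to an additive error $2^{-2^k}$, with $k$ in unary, is
$\ER$-complete. For $J$ and $\Gb$ the reduction hides a system of quadratic
equations in the second-order term of the common information of a table that is
doubly exponentially close to a product. That table is generated inside an
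explicit one by a network of rank-one matrices, whose own entropy cancels exactly
by the chain rule.
\end{abstract}

\noindent\textbf{Index Terms.} Common information, exact common information,
common entropy, existential theory of the reals, nonnegative factorization,
moment problem.

\section{Introduction}

Two processors that cannot communicate must output a pair $(X,Y)$ with a
prescribed distribution $p$, and someone claims that $r$ shared bits are enough.
Does such a claim have a short proof? Call a finite-valued random variable $W$
\emph{admissible} if $X$ and $Y$ are conditionally independent given $W$.
Depending on how the task is formalized, the claim concerns one of the numbers
\[
J(p)=\inf_W I(X,Y;W),\qquad G(p)=\inf_W H(W),\qquad
\Gb(p)=\lim_{k\to\infty}\frac{G(p^{\otimes k})}{k},
\]
where $W$ ranges over admissible variables. Wyner's common information
$J$~\cite{Wyner} is the rate needed to generate long blocks approximately. The
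common entropy $G$ and the exact common information rate $\Gb$, due to Kumar, Li
and El Gamal~\cite{KLE}, govern the exact generation of one pair and of long
blocks. One has $J\le\Gb\le G$.

\subsection{The computational status of common information}

Bruno and Vaccaro~\cite{BV} showed that deciding $J(p)<r$ and deciding $G(p)\le r$
are NP-hard. For $J$ they obtained NP-completeness on a class of uniform tables,
where a large rectangle in the support is a certificate. They closed with two
questions: whether the unrestricted problems lie in NP, and what the complexity of
asymptotic quantities such as $\Gb$ is. Yu~\cite{Yu} has recently proved that the
single-letter upper bound of Yu and Tan~\cite{YT} on $\Gb$ is tight. His formula
reduces to $J$ on tables that are uniform on their support, so $\Gb$ is NP-hard as
well. None of these results decides whether short certificates exist.

The class relevant to that question is $\ER$, the problems that reduce in
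polynomial time to the solvability of a system of polynomial equations over the
reals. It contains NP and is contained in PSPACE~\cite{Canny}; a recent
preprint~\cite{OAI} places it in the counting hierarchy. It is generally believed
to be larger than NP. Equality would put into NP, for example, the sum of square
roots problem and exact semidefinite feasibility~\cite{SCM}.

\subsection{Results of this paper}

We show that the threshold problems for $J$, $\Gb$ and $G$ are all $\ER$-hard
(Theorem~\ref{thm:hard}), and that they are $\ER$-complete at doubly exponential
accuracy (Theorem~\ref{thm:complete}). This gives a negative answer to the first
question of~\cite{BV} unless $\NP=\ER$, and it answers the second for $\Gb$.

\emph{The common entropy.} We build tables out of overlapping rank-one
\emph{tiles} that store real numbers, add them and multiply them, without
changing their masses. A stray component of mass $\varepsilon$ costs
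$\varepsilon\log(1/\varepsilon)$ in entropy, and this forces an optimal $W$ to use
exactly one component per tile.

\emph{Wyner's common information and the exact rate.} That argument fails for $J$,
because splitting a component costs nothing. Indeed $J$ is the value of a linear
program over mixtures of product distributions, in which nonlinear constraints can
be averaged away. The proof has three steps.
\begin{enumerate}
\item We consider a table at distance $\delta^2$ from a product. Its common
information has a term of order $\delta^4$ that is the least fourth moment
compatible with a given covariance, and this minimum encodes a system of quadratic
equations.
\item The term can be read off only when $\delta$ is doubly exponentially small,
so the table cannot be written down. We generate it by a network of tiles that
squares a number repeatedly, and we certify the optimality of the network by a
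dual solution.
\item The entropy of the network is far larger than the signal, and involves
logarithms of numbers with exponentially many digits. We add tiles that make these
logarithms cancel \emph{exactly}. What remains can be compared with an integer.
\end{enumerate}

\subsection{Related work}

The closest precedent is Shitov's theorem that the nonnegative rank is
$\ER$-complete~\cite{Shitov}, which strengthened the NP-hardness result of
Vavasis~\cite{Vavasis}. The idea of storing variables in rank-one terms that share
entries comes from that line of work. Those arguments bound the number of terms,
whereas here the number is free. Dual solutions for $J$ go back to
Witsenhausen~\cite{Wit}; see also~\cite{BJLP}. Repeated squaring inside a convex
program appears in~\cite{TV}, and short representations of $|\zeta|^4$ as a sum of
fourth powers appear in~\cite{JHLZ}. The function $\Omega$ of
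Section~\ref{sec:test} is the critical mean-field free energy of the
Widom--Rowlinson model~\cite{WR}. Our upper bound uses the arithmetic--geometric
mean in the manner of~\cite{ABKM}.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} states the results and Section~\ref{sec:tiles} introduces
tiles. Section~\ref{sec:G} treats $G$, Sections~\ref{sec:test} and~\ref{sec:J}
treat $J$, and Section~\ref{sec:exact} treats $\Gb$. Section~\ref{sec:upper} proves
the upper bound, and Section~\ref{sec:open} lists open problems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

The quantities $J,\Gb,G$ are in bits; all other entropies are in nats. Put
$\eta(t)=t\ln t$ and
\[
g(t)=\eta(1+t)-t,\qquad
\psi(t)=\eta(1+t)+\eta(1-t)=t^2+\frac{t^4}6+\frac{t^6}{15}+O(t^8).
\]
A nonnegative vector or matrix $F$ has \emph{mass} $\mu(F)=\sum_eF(e)$ and entropy
$h(F)=\eta(\mu(F))-\sum_e\eta(F(e))$. The function $h$ is homogeneous of degree
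one, and
\begin{equation}\label{eq:hprod}
h(a\otimes b)=\mu(b)h(a)+\mu(a)h(b).
\end{equation}
For probability vectors, $D(a\|a^*)=\sum_xa^*(x)\,g(a(x)/a^*(x)-1)$, and every term
of this sum is nonnegative. We write $\ip{\cdot}{\cdot}$ for the entrywise inner
product. A \emph{log-form} is a number $\sum_jc_j\ln q_j$ given by an explicit list
of rationals $c_j$ and $q_j>0$.

\subsection{Computational model and main results}

Tables are given explicitly, with rational entries in binary, and reductions are
deterministic polynomial-time many-one reductions.

\begin{theorem}[Hardness]\label{thm:hard}
Let $Q$ be any of $J$, $\Gb$, $G$. Given a probability table $p$ and an integer
$r$, deciding whether $Q(p)\le r$ is $\ER$-hard. For $J$ and $\Gb$, so is deciding
whether $Q(p)<r$.
\end{theorem}

\begin{corollary}
If any of these problems belongs to $\NP$, then $\NP=\ER$.
\end{corollary}

A promise problem is said to lie in $\ER$ if some language in $\ER$ contains all
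its yes-instances and none of its no-instances.

\begin{theorem}[Completeness]\label{thm:complete}
Let $Q$ be any of $J$, $\Gb$, $G$. Given $p$, a rational $r$, and $k$ in unary,
distinguishing $Q(p)\le r$ from $Q(p)\ge r+2^{-2^k}$ is $\ER$-complete.
\end{theorem}

We reduce from the problem \Quad: given integer quadratic forms $q_1,\dots,q_s$ on
$\R^{n_0}$, decide whether they have a common zero on the unit sphere. It is
$\ER$-complete~\cite[Section~3]{Schaefer}. Throughout, $n$ is the length of the
instance. We also use the following special case of~\cite[Theorem~1]{JPT}.

\begin{theorem}[Jeronimo, Perrucci and Tsigaridas]\label{thm:gap}
Let a compact set in $\R^k$, $k\ge2$, be defined by $t$ equations and non-strict
inequalities, and let the polynomial $P$ be positive on it. Suppose that all the
polynomials have degree at most $4$ and integer coefficients of absolute value at
most $H$. Then $P\ge(2^{4-k/2}4^k\max\{H,2k+2t\})^{-k8^k}$ on the set.
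\end{theorem}

\subsection{Decompositions, prices and thresholds}

A \emph{decomposition} of a nonnegative matrix $M$ is a finite family of
nonnegative rank-one \emph{components} $F_i$ with sum $M$. Admissible variables
correspond to decompositions of $p$, via $F_i(x,y)=\Pr(X=x,Y=y,W=i)$. If
$F=\mu(F)\,a\otimes b$ is supported in the support of $M$, its \emph{excess} is
\[
\ex(F)=\mu(F)\max_R\ip{-\ln M}{R}+\ip{\ln M}{F}\ \ge\ 0,
\]
where $R$ ranges over the couplings of the probability vectors $a$ and $b$. Taking
suprema and infima over decompositions, put
\[
S(M)=\sup\sum_ih(F_i),\qquad \overline S(M)=\sup\sum_i\bigl(h(F_i)-\ex(F_i)\bigr),
\]
\[
J^\circ(M)=-\sum_e\eta(M(e))-S(M),\quad
\Gb^\circ(M)=-\sum_e\eta(M(e))-\overline S(M),\quad
G^\circ(M)=\inf\sum_i-\eta(\mu(F_i)).
\]
For each $Q\in\{J,\Gb,G\}$ we then have
\begin{equation}\label{eq:hom}
\mu(M)\ln2\cdot Q\bigl(M/\mu(M)\bigr)=\eta(\mu(M))+Q^\circ(M).
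\end{equation}
For $J$ and $G$ this is the definition. For $\Gb$ it is Yu's
theorem~\cite[Theorem~2]{Yu}, which states that $\Gb(p)$ is the infimum over
admissible $W$ of $\E_W\max_R\ip{-\log_2p}{R}-H(X,Y\mid W)$, with $R$ ranging over
the couplings of $P_{X|W}$ and $P_{Y|W}$.

A \emph{price} is a real function $\phi$ on the support of $M$. If
\begin{equation}\label{eq:dual}
h(a)+h(b)\le a^\top\phi\,b
\end{equation}
for all probability vectors $a,b$ with $a\otimes b$ supported in that of $M$, then
$S(M)\le\ip\phi M$.

The next lemma lets us use log-forms as thresholds.

\begin{lemma}\label{lem:threshold}
Given a rational matrix $M\ge0$ and a log-form $\Theta$, one can compute in
polynomial time a probability table $p$, an integer $r$ and a rational $c>0$ such
that $(Q(p)-r)\ln 2=c\,(Q^\circ(M)-\Theta)$ for each $Q\in\{J,\Gb,G\}$.
\end{lemma}

\begin{proof}
We have $Q^\circ(ZM)=ZQ^\circ(M)-\mu(M)\eta(Z)$. So we may assume that $M$ is
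integral and that $\Theta$ is a sum of terms $c_j\ln q_j$ with integers $c_j,q_j$.
The function $Q^\circ$ is additive over diagonal blocks and equals $-\eta(t)$ on
the $1\times1$ block $(t)$. We may therefore append a block $(t)$ to $M$ and add
$-\eta(t)$ to $\Theta$. Splitting such a block into $2^j$ equal blocks adds
$jt\ln2$.

Consider one term, with $q_j=q$. Appending $(2^iq)$ for a large $i$ turns it into
$-c'\ln q$ with $c'\ge2$, plus an integer multiple of $\ln2$. Next append blocks
$(2^i/q)$, $i\ge0$, of total mass $c'$, among them one for each $i$ with
$2^i\le q$. These cancel $-c'\ln q$ and add a multiple of $(\ln2)/q$. Halving a
suitable subset of them makes that an integer multiple of $\ln2$.

After all terms are treated, $\mu(M)$ and $\Theta/\ln2$ are integers. For a large
$K$, append $(1),(2),\dots,(2^{K-2})$ and further powers of two until the mass is
$2^K$. Splitting each of the first $K-1$ of these blocks into $1$, $2$, $4$ or $8$
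parts, we can make $\Theta/\ln2$ divisible by $2^K$. Now apply~\eqref{eq:hom} with
$r=K+\Theta/(2^K\ln2)$.
\end{proof}

\section{Tiles and bundles}\label{sec:tiles}

Fix a prime $L\ge400$ and a small rational $\nu>0$. Every row and every column of
our matrices is either an \emph{anchor} or \emph{special}. An entry is an anchor
entry if its row and column are both anchors, special if both are special, and
\emph{mixed} otherwise. A \emph{site} is a pair of special rows, or of special
columns, labelled $+1$ and $-1$. A \emph{block} is a rectangle of special entries.

A \emph{tile} $w$ is a matrix $F_w=\lambda_w\,a_w\otimes b_w$ that is positive on a
rectangle with $L$ anchor rows, $L$ anchor columns and possibly some special rows
and columns, and zero elsewhere. The vectors $a_w,b_w$ equal $1$ on these anchors,
and $\lambda_w$ is the \emph{weight}.

Tiles are grouped into bundles. All tiles of a \emph{row bundle} have the same
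special rows, and they take their anchor columns from a set that belongs to this
bundle alone. There are two kinds.
\begin{itemize}
\item A \emph{fixed} row bundle has one tile, and the values $a_w(x)$ on its
special rows are prescribed.
\item A \emph{mobile} row bundle has a site $\cI$ as its special rows, and the
points of the plane $\mathbb F_L^2$ as its anchor columns. It has a group of
\emph{types}, $\{\pm1\}$ or $\{\pm1\}^2$, of order $d$, and each type has its own
direction in the plane. There is one tile for each line in these directions, with
the points of the line as anchor columns. All $dL$ tiles have the same weight
$\lambda$. A \emph{state} consists of a function $u_\chi\colon\cI\to\R$ for each
nontrivial character $\chi$ of the group, and gives a tile of type $\tau$ the values
\[
a_w(x)=\nu\Bigl(1+\sum_\chi\chi(\tau)u_\chi(x)\Bigr),\qquad x\in\cI.
\]
\end{itemize}
Column bundles are defined symmetrically. Each tile lies in one row bundle and one
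column bundle, and no two tiles share both. Different bundles may use the same
special rows or columns. A mobile bundle with $d=2$ is a \emph{register}; it
\emph{holds the value} $v$ if its state is $u(x)=vx$.

An anchor entry lies in only one tile. The mixed entries of a mobile bundle add up
to $d\lambda\nu$ in every state, because each point lies on one line of each
direction. So only the special entries of $\sum_wF_w$ depend on the states. We
control them by two devices, described for row bundles.

\emph{Taps.} Let $\cK$ be a set of special columns, $c>0$, and
$f\colon\cK\to[-c/2,c/2]$. A \emph{$\chi$-tap} on $\cK$, of \emph{size} $c$ and
\emph{profile} $f$, uses one tile of each type. The tile of type $\tau$ gets a
fixed column bundle with special columns $\cK$ and values
$b_w(y)=c+\chi(\tau)f(y)$. The tap contributes
\begin{equation}\label{eq:tap}
d\lambda\nu\bigl(c+u_\chi(x)f(y)\bigr)
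\end{equation}
to the block $\cI\times\cK$.

\emph{Products.} Take a row register on $\cI$ and a column register on $\cK$, of
equal weight $\lambda$, in states $u$ and $v$. Identify a tile of type $+1$ of the
first with a tile of type $-1$ of the second. Tap the first on $\cK$ with constant
profile $-\nu/2$, and the second on $\cI$ with constant profile $\nu/2$, both with
size $\nu$. Together these five tiles contribute
\begin{equation}\label{eq:product}
\lambda\nu^2\bigl[(1+u(x))(1-v(y))+(2-u(x))+(2+v(y))\bigr]
=\lambda\nu^2\bigl(5-u(x)v(y)\bigr).
\end{equation}

We take $L=\poly(n)$ so large that each tile serves in at most one tap or product.
Every remaining tile of a mobile bundle gets, on its other side, a fixed bundle
with no special indices.

\begin{lemma}\label{lem:rect}
A rectangle that lies in the union of the tiles and has more than $64L$ anchor
entries lies in a single tile.
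\end{lemma}

\begin{proof}
An anchor lies in at most four tiles, and two tiles share at most one anchor row
and at most one anchor column. Let $A$ and $B$ be the anchor rows and columns of
the rectangle. Then $|A|,|B|\le4L$, so $|A|,|B|>16$. One of the tiles through a
given row of $A$, say $w$, contains five columns of $B$. Any other tile contains at
most one of these five, so every row of $A$ lies in $w$. Exchanging rows and
columns, every column of $B$ lies in $w$. A special row of the rectangle shares a
tile with an anchor column of $w$. It therefore belongs to the row bundle of $w$,
and so to $w$. The same holds for special columns.
\end{proof}

\section{Hardness of the common entropy}\label{sec:G}

\begin{proposition}\label{prop:G}
From an instance of \Quad\ one can compute in polynomial time a rational matrix $M$
and a log-form $\Theta$ such that $G^\circ(M)\le\Theta$ for yes-instances and
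$G^\circ(M)\ge\Theta+2^{-2^{\poly(n)}}$ for no-instances.
\end{proposition}

\begin{proof}
\emph{Construction.} Introduce variables $z_i$ and $z_{ij}=z_iz_j$. Write
$\sum_iz_i^2=1/4$ and each $q_j=0$ as a linear equation in the $z_{ij}$, scaled to
have coefficients in $[-1,1]$. A yes-instance has a solution with all values in
$[-1/2,1/2]$, and a no-instance has no real solution.

Give each variable a row register, all on one site $\cI_0$. Assign each linear
equation to the block formed by $\cI_0$ and a new column site. For each equation
$z_{ij}=z_iz_j$, create column registers $V_1,V_2,V_3$ on new sites
$\cK_1,\cK_2,\cK_3$, and row registers $U_1,U_3$ on one new site $\cI$. Assign
\[
V_1=z_i,\quad V_2=z_j,\quad V_3=z_{ij},\quad U_1=V_1,\quad U_3=V_3,\quad U_3=U_1V_2
\]
to the blocks $\cI_0\times\cK_1$, $\cI_0\times\cK_2$, $\cI_0\times\cK_3$,
$\cI\times\cK_1$, $\cI\times\cK_3$, $\cI\times\cK_2$ respectively. Every equation
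now has its own block, and every register occurs in a \emph{copy} equation, that
is, an equality of two registers.

All weights are $1$ and all taps have size $\nu$. A linear term with coefficient
$c$ is realized by a tap with profile $c\nu y/2$ (or $c\nu x/2$ for a column
register), and the term $-U_1V_2$ by a product. Let $M$ be the sum of the tiles in
the zero state, plus $\nu^2xy/4$ on the block of the one inhomogeneous equation.
By~\eqref{eq:tap} and~\eqref{eq:product}, the tiles add up to $M$ whenever the
registers hold a solution. The mass $\mu_w$ of a tile does not depend on the values
held. So $\Theta=-\sum_w\eta(\mu_w)$ satisfies the claim for yes-instances.

\emph{One component per tile.} In the rest of this proof $O(\cdot)$ hides factors
polynomial in $n$, and $\nu=2^{-\poly(n)}$ is so small that $\ln(1/\nu)$ dominates
them. Consider a decomposition with masses $m_i$ and
$H:=-\sum_i\eta(m_i)\le\Theta+\nu$. Since $\mu_w=L^2+O(\nu)$ and
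$\sum_im_i=\sum_w\mu_w$,
\[
\sum_im_i\ln(L^2/m_i)\le O(\nu).
\]
By Lemma~\ref{lem:rect}, each component has mass at most $L^2$ on anchor entries.
All other entries of $M$ together have mass $O(\nu)$. So the negative terms of the
last sum total $O(\nu)$ in absolute value, and hence so do the positive ones.
Consequently the components with $m_i\le L^2/2$ have total mass
$\varepsilon=O(\nu)$, and every other component has mass $L^2+O(\nu)$. By
Lemma~\ref{lem:rect} again, each of these large components lies in one tile, and
each tile $w$ contains exactly one of them. Call it $F_w'$.

\emph{Reading the states.} We have $\sum_wF_w'=M+O(\varepsilon)$ entrywise. The
anchor entries let us write $F'_w=a'_w\otimes b'_w$ with both factors
$1+O(\varepsilon)$ on anchors. The mixed entries of a fixed bundle then show that
its values are the prescribed ones up to $O(\varepsilon)$. In a row register, any
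two tiles $w,w'$ of opposite types share an anchor column, so
$a'_w(x)+a'_{w'}(x)=2\nu+O(\varepsilon)$. Hence there is a state $u$, with
$|u(x)|\le1$, that describes all tiles of the register up to $O(\varepsilon)$. The
same holds for column registers.

The block of a copy equation gives $\nu^2(u(x)y-v(y)x)=O(\varepsilon)$. Summing
over $x$ yields $u(1)+u(-1)=O(\varepsilon/\nu^2)$, and likewise for $v$. This has
two consequences. First, the numbers $u(1)$ satisfy all the equations up to
$O(\varepsilon/\nu^2)$. Second, $\mu(F'_w)=\mu_w+O(\varepsilon/\nu)$.

\emph{The cost.} Between $\mu_w$ and $\mu(F'_w)$ the derivative of $\eta$ is
$1+\ln L^2+O(\nu)$. Moreover $\sum_w(\mu(F'_w)-\mu_w)=-\varepsilon$. So the large
components contribute $\Theta+O(\varepsilon)$ to $H$. The small ones contribute at
least $\varepsilon\ln(1/\varepsilon)$. Therefore $H\ge\Theta+\varepsilon$. For a
no-instance, apply Theorem~\ref{thm:gap} to the sum of the squares of the
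equations, with denominators cleared, on the cube $[-1,1]^k$ of all register
values. It gives $\varepsilon\ge2^{-2^{\poly(n)}}$.
\end{proof}

\section{A hard table close to independence}\label{sec:test}

In Sections~\ref{sec:test}--\ref{sec:exact}, $O(\cdot)$ hides factors bounded by
$2^{\poly(n)}$ that do not depend on the parameters $\eps$ and $\delta$ introduced
below. The rational $\eps=2^{-\poly(n)}$ is chosen last, small enough with respect
to all these factors.

\subsection{A fourth-moment problem}

\begin{lemma}\label{lem:moment}
From an instance of \Quad\ one can compute in polynomial time an integer
$4\le m\le\poly(n)$, rationals $c_0,c_1>0$, a rational positive semidefinite matrix
$\Sigma_0$ of trace one, and rational linear forms $\ell_x$ with rational
probabilities $\rho_x>0$, indexed by $x\in[N]\times\{\pm1\}$, such that
\[
\rho_{(i,-1)}=\rho_{(i,1)},\qquad \ell_{(i,-1)}=-\ell_{(i,1)},\qquad
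\sum_x\rho_x\ell_x(\zeta)^2=c_1|\zeta|^2,
\]
and such that the following holds for $\Phi(\zeta)=\sum_x\rho_x\ell_x(\zeta)^4$ and
$\gamma=2^{-2^m}$.
\begin{enumerate}
\item[(a)] For a yes-instance, there is a finitely supported symmetric random unit
vector $\zeta$ with $\E\zeta\zeta^\top=\Sigma_0$ and $\Phi(\zeta)=c_0$ always.
\item[(b)] For a no-instance, there is a quadratic form $R$ with coefficients
$O(1)$ such that $\Phi\ge R-c_0$ everywhere and $\ip R{\Sigma_0}\ge2c_0+\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{A quartic.} Let $\zeta=(z,z_0,e_0,f_0,\dots,e_s,f_s)\in\R^k$, where
$z\in\R^{n_0}$. Put $q_0=|z|^2-z_0^2$ and
\[
P(\zeta)=\sum_{j=0}^s\Bigl[(q_j-e_j^2+f_j^2)^2+z_0^2(e_j^2+f_j^2)\Bigr].
\]
Then $P$ has a zero with $z_0\ne0$ exactly for yes-instances. Let $B$ be a large
integer of polynomial length. Let $\Lambda$ be the diagonal matrix with entries $1$
at the coordinates $z$ and $z_0$, $B+\operatorname{tr}q_j$ at $e_j$, and $B$ at
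$f_j$. Put $\sigma=1/\operatorname{tr}\Lambda$ and $\Sigma_0=\sigma\Lambda$.

\emph{The linear forms.} Write $P=\sum_{a\in[k]^4}P_a\zeta_{a_1}\zeta_{a_2}
\zeta_{a_3}\zeta_{a_4}$, and define a random linear form $\ell$ as follows. With
probability $2/(k+2)$, let $\ell=\sum_js_j\zeta_j$, where the signs $s_j$ are
uniform and $4$-wise independent on a sample space of polynomial size~\cite{ABI}.
In this case $\E\ell^4=3|\zeta|^4-2\sum_j\zeta_j^4$. Otherwise draw $a\in[k]^4$
uniformly, draw $s\in\{\pm1\}^4$ with probability
$(1+\theta P_as_1s_2s_3s_4)/16$ for a small rational $\theta>0$, and let
$\ell=\sum_{j=1}^4s_j\zeta_{a_j}$. In this case
\[
\E\ell^4=\frac4k\sum_j\zeta_j^4+\frac{36}{k^2}|\zeta|^4+\frac{24\theta}{k^4}P.
\]
In the mixture the sums of fourth powers cancel. Thus
$\Phi=c_0(|\zeta|^4+\theta'P)$ with rationals $c_0,\theta'>0$, and we choose
$\theta$ so that $\theta'P\le1$ on the unit sphere. The second moment is
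$c_1|\zeta|^2$ with $c_1=6/(k+2)$. List each outcome $\ell$ together with $-\ell$.

\emph{Part (a).} Extend a common unit zero $z^{(1)}$ of $q_1,\dots,q_s$ to an
orthonormal basis $z^{(1)},\dots,z^{(n_0)}$. Take the zero $(z^{(1)},1,0,\dots,0)$
of $P$. For each $i\ge2$ take a zero with $z=z^{(i)}$, $z_0=0$, and $e_j^2,f_j^2$
the positive and negative parts of $q_j$. Over these zeros, $e_j^2-f_j^2$ sums to
$\operatorname{tr}q_j$. Take one more zero, with $z=0$, $z_0=0$ and $e_j=f_j$, that
brings each sum of the $f_j^2$ up to $B$. In each of these vectors $v$, multiply
$z$, $z_0$ and every $e_j$ and $f_j$ by independent random signs. They remain zeros
of $P$, and $\sum_v\E vv^\top=\Lambda$. Let $\zeta=v/|v|$ with probability
$\sigma|v|^2$.

\emph{Part (b).} By Theorem~\ref{thm:gap}, $P\ge\gamma_0=2^{-2^{\poly(n)}}$ on the
unit vectors with $z_0^2\ge\sigma/2$. So $P\ge\gamma_0(z_0^2-\sigma/2)$ on the whole
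sphere. For a unit vector $\zeta$ and real $t$,
\[
t^4(1+\theta'P(\zeta))\ge2t^2\sqrt{1+\theta'P(\zeta)}-1
\ge2t^2\bigl(1+\theta'P(\zeta)/3\bigr)-1 .
\]
Hence $R=2c_0|\zeta|^2+\frac23c_0\theta'\gamma_0(z_0^2-\sigma|\zeta|^2/2)$
satisfies $\Phi\ge R-c_0$. Also
$\ip R{\Sigma_0}=2c_0+c_0\theta'\gamma_0\sigma/3$, which is at least $2c_0+\gamma$
for a suitable $m$.
\end{proof}

\subsection{The test table}

The \emph{test tile} has two fixed bundles. Its special rows and its special
columns are both indexed by $[N]\times\{\pm1\}$. Let $a^*$ be the probability
vector equal to $(1-\eps)/L$ on its anchors and to $\eps\rho_x$ on its special
indices. Put $\Sigma_{xy}=\ell_x^\top\Sigma_0\ell_y$ on its special entries and
$\Sigma_{xy}=0$ elsewhere. For $0<\delta\le\eps^{100}\gamma$ and $\mu_T>0$, the
\emph{test table} is
\[
T(x,y)=\mu_T\,a^*(x)a^*(y)\,(1-\delta^2\Sigma_{xy}).
\]
By the sign symmetry of the $\ell_x$, both marginals of $T$ are $\mu_Ta^*$. Note
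that $\sum_x\rho_x\Sigma_{xx}=c_1$, and put
\[
c_2=\frac{c_0}{24}+\frac18\sum_x\rho_x\Sigma_{xx}^2,\qquad
V=\mu_T\bigl[2h(a^*)-\eps(c_1\delta^2+c_2\delta^4)\bigr].
\]

\begin{proposition}\label{prop:test}
\begin{enumerate}
\item[(a)] For a yes-instance, $T$ has a decomposition with
$\sum_ih(F_i)\ge V-O(\eps\mu_T\delta^6)$. The normalized factors of its components
all give mass $\eps$ to the special indices.
\item[(b)] For a no-instance, there is a price $\phi_T=-\ln(a^*\otimes a^*)+\Delta_T$
that satisfies~\eqref{eq:dual} on the test tile, with
$\ip{\phi_T}T\le V-\eps\mu_T\gamma\delta^4/25$. Moreover
$-3\le\Delta_T\le O(1/\eps)$, and $\Delta_T\ge0$ on anchor entries.
\end{enumerate}
\end{proposition}

The proof rests on the function $\Omega(\alpha,\beta)=g(\alpha)+g(\beta)+\alpha\beta$.

\begin{lemma}\label{lem:omega}
Let $\alpha=u+v\ge-1$ and $\beta=u-v\ge-1$. With absolute constants, and with
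$(u,v)$ near the origin in the first formula,
\[
\Omega=2\Bigl(u-\frac{v^2}4\Bigr)^2+\frac{v^4}{24}+O(|u|^3+v^6),\qquad
\Omega\ge c\min\{1,u^2+v^4\}.
\]
\end{lemma}

\begin{proof}
The first formula follows from the series $g(t)=t^2/2-t^3/6+t^4/12-t^5/20+\cdots$,
and it implies the second near the origin. Put $s=1+\alpha$ and $t=1+\beta$, so
that $\Omega=\eta(s)+\eta(t)+st-2s-2t+3$. This tends to infinity with $s+t$, so it
suffices to show that it is positive except at $s=t=1$. For fixed $s$ its unique
minimum is at $t=e^{1-s}$, with value $\eta(s)-2s+3-e^{1-s}$. This function and its
derivative vanish at $s=1$, and its second derivative $1/s-e^{1-s}$ is positive for
$s\ne1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:test}]
For probability vectors $a,b$ on the tile and special $x$, write
$\alpha_x=a(x)/a^*(x)-1$ and $\beta_x=b(x)/a^*(x)-1$. Then
\begin{equation}\label{eq:D}
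D(a\|a^*)+D(b\|a^*)\ge\eps\sum_x\rho_x
\bigl[\Omega(\alpha_x,\beta_x)-\alpha_x\beta_x\bigr],
\end{equation}
with equality if $a=b=a^*$ on the anchors.

(a) Take $\zeta$ from Lemma~\ref{lem:moment}(a). Put $v_x=\delta\ell_x(\zeta)$ and
$u_x=(v_x^2-\delta^2\Sigma_{xx})/4$. Let $\xi$ be an independent copy of the vector
$u$, multiplied by an independent random sign. Set $\alpha=u+v+\xi$ and
$\beta=u-v-\xi$, and let $a=b=a^*$ on the anchors. Since $|\zeta|=1$, we have
$\sum_x\rho_xu_x=0$, and also $\sum_x\rho_xv_x=0$. So $a$ and $b$ are probability
vectors. By symmetry $\E\alpha=\E\beta=0$ and
\[
\E\alpha_x\beta_y=\E u_xu_y-\E v_xv_y-\E\xi_x\xi_y=-\delta^2\Sigma_{xy}.
\]
Hence $T=\mu_T\E[a\otimes b]$. In Lemma~\ref{lem:omega} the terms of order
$\delta^5$ are odd in $\xi$, so
\[
\E\sum_x\rho_x\Omega(\alpha_x,\beta_x)
=\sum_x\rho_x\,2\Bigl(\frac{\delta^2\Sigma_{xx}}4\Bigr)^2
+\frac{\delta^4\,\E\Phi(\zeta)}{24}+O(\delta^6)=c_2\delta^4+O(\delta^6).
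\]
Now use~\eqref{eq:D} and $\E h(a)=h(a^*)-\E D(a\|a^*)$, and the same for $b$.

(b) For a vector $v$ on the special indices, put
$\zeta(v)=c_1^{-1}\sum_x\rho_xv_x\ell_x$ and $v^\perp_x=v_x-\ell_x(\zeta(v))$. If
$v_x=\ell_x(\zeta)$ for all $x$, then $\zeta(v)=\zeta$ and $v^\perp=0$. Define the
quadratic form
\[
A(v)=\delta^2\Bigl[\frac14\sum_x\rho_x\Sigma_{xx}v_x^2+\frac1{24}R(\zeta(v))\Bigr]
-\delta|v^\perp|^2 .
\]
We claim that for some $C=O(1)$ and all $a,b$, with $u=(\alpha+\beta)/2$ and
$v=(\alpha-\beta)/2$,
\begin{equation}\label{eq:pointwise}
\sum_x\rho_x\Omega(\alpha_x,\beta_x)\ge
A(v)-A(u)-\delta^2\sum_x\rho_x\Sigma_{xx}u_x-c_2\delta^4-C\delta^5 .
\end{equation}
Let $\varrho^4=\sum_x(u_x^2+v_x^4)$, so that $\varrho=O(1/\eps)$. The left side is
at least $\min\{1,\varrho^4\}/O(1)$, and the right side is at most
$O(\delta^2\varrho^2+\delta\varrho^4)$. This proves the claim when
$\varrho\ge C_1\delta$, for a suitable $C_1=O(1)$.

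Otherwise $v=O(\delta)$, $u=O(\delta^2)$ and $A(u)=O(\delta^5)$. We use the
expansion in Lemma~\ref{lem:omega} and bound its two terms by
\[
2\Bigl(u_x-\frac{v_x^2}4\Bigr)^2\ge
-\delta^2\Sigma_{xx}\Bigl(u_x-\frac{v_x^2}4\Bigr)-\frac{\delta^4\Sigma_{xx}^2}8
\]
and
\[
\sum_x\rho_xv_x^4\ge\Phi(\zeta(v))-O(\delta^3)|v^\perp|
\ge\delta^2R(\zeta(v))-c_0\delta^4-24\delta|v^\perp|^2-O(\delta^5).
\]
The last step applies Lemma~\ref{lem:moment}(b) to $\zeta(v)/\delta$. Together
these give~\eqref{eq:pointwise}.

The bilinear form associated with $A$ satisfies $A(\alpha,\beta)=A(u)-A(v)$. As
$\alpha$ and $\beta$ are affine in $a$ and $b$, there is a matrix $\Delta_T$ with
\[
a^\top\Delta_Tb=\eps\Bigl[\sum_x\rho_x\alpha_x\beta_x+A(\alpha,\beta)
+\delta^2\sum_x\rho_x\Sigma_{xx}u_x+c_2\delta^4+C\delta^5\Bigr].
\]
By~\eqref{eq:D} and~\eqref{eq:pointwise},
$D(a\|a^*)+D(b\|a^*)+a^\top\Delta_Tb\ge0$, which is~\eqref{eq:dual}. Pairing with
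$T/\mu_T$ replaces $\alpha_x$ and $\beta_y$ by $0$, and $\alpha_x\beta_y$ by
$-\delta^2\Sigma_{xy}$. Since $\ip A\Sigma\ge\delta^2(2c_2+\gamma/24)$, we get
\[
\ip{\Delta_T}T\le\eps\mu_T\bigl[-c_1\delta^2-c_2\delta^4-\gamma\delta^4/24
+C\delta^5\bigr],
\]
and the bound on $\ip{\phi_T}T$ follows. Finally, evaluation at point masses gives
\[
\Delta_T(x,y)=\frac{\mathbf 1[x=y\text{ special}]}{\eps\rho_x}
-\mathbf 1[x\text{ special}]-\mathbf 1[y\text{ special}]+\eps+O(\delta/\eps).
\qedhere
\]
\end{proof}

\section{Hardness of Wyner's common information}\label{sec:J}

\begin{proposition}\label{prop:J}
From an instance of \Quad\ one can compute in polynomial time a rational matrix $M$
and a log-form $\Theta$ such that $S(M)\ge\Theta+2^{-2^{\poly(n)}}$ for
yes-instances and $S(M)\le\Theta-2^{-2^{\poly(n)}}$ for no-instances.
\end{proposition}

\subsection{The network}

With $m$ as in Lemma~\ref{lem:moment}, put
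\[
\nu=\eps^9,\qquad \kappa=\frac{2\nu}{L+2\nu},\qquad \delta_0=\eps^{14},\qquad
\delta_{k+1}=\kappa\delta_k^2,\qquad \lambda_k=(\kappa/\nu)^{m+1-k}.
\]
Both $\lambda_k$ and $1/\lambda_k$ are $O(1)$. We use the test table with
$\delta=\nu\delta_m$ and $\mu_T=\nu\eps^6$. Then
$2^{-2^{\poly(n)}}\le\delta\le\eps^{100}\gamma$.

The mobile bundles are listed in Table~\ref{tab:net}. All are registers except the
\emph{compensators} $\mathsf E_k$. These have types $(\tau_1,\tau_2)\in\{\pm1\}^2$
and are in the state for which
\begin{equation}\label{eq:comp}
a_w(x)=\nu(1+\tau_1x\delta_k)(1+\tau_2x\delta_k).
\end{equation}
Thus the functions $u_\chi(x)$ for $\chi=\tau_1,\tau_2,\tau_1\tau_2$ are
$\delta_kx$, $\delta_kx$ and $\delta_{k+1}/\kappa$. Their weights $\lambda'_k$ are
chosen in Section~\ref{sec:cancel}, with $\lambda_k'/\nu$ and $\nu/\lambda_k'$ both
$O(1)$.

\begin{table}[ht]
\centering
\begin{tabular}{@{}llllll@{}}
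\toprule
Bundle & Site & Value & Weight & Input on & Fed by\\
\midrule
$\mathsf A_k$, $0\le k\le m+1$ & rows $\cI_k$ & $\delta_k$ & $\lambda_k$ &
 $\cK'_{k-1}$ & product of $\mathsf C_{k-1},\mathsf D_{k-1}$\\
$\mathsf B_k$, $0\le k\le m+1$ & columns $\cK_k$ & $\delta_k$ & $\eps^3\lambda_k$ &
 $\cI_k$ & $\mathsf A_k$\\
$\mathsf C_k$, $0\le k\le m$ & rows $\cI_{k+1}$ & $\delta_k$ & $\eps^6\lambda_k$ &
 $\cK_k$ & $\mathsf B_k$\\
$\mathsf D_k$, $0\le k\le m$ & columns $\cK'_k$ & $\delta_k$ & $\eps^6\lambda_k$ &
 $\cI_k$ & $\mathsf A_k$\\
$\mathsf P_i$, $i\in[N]$ & test rows $(i,\pm1)$ & $\delta_{m+1}$ & $\eps^6$ &
 $\cK_{m+1}$ & $\mathsf B_{m+1}$\\
$\mathsf E_k$, $0\le k\le m$ & own row site & see \eqref{eq:comp} & $\lambda'_k$ &
 $\cK_k,\cK'_k,\cK_{k+1}$ & $\mathsf B_k,\mathsf D_k,\mathsf B_{k+1}$\\
\bottomrule
\end{tabular}
\caption{The network. The register $\mathsf A_0$ has no feeder. The three inputs of
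$\mathsf E_k$ correspond to the characters $\tau_1$, $\tau_2$, $\tau_1\tau_2$.}
\label{tab:net}
\end{table}

For each of its characters $\chi$, a bundle has an \emph{input} $\chi$-tap on the
site shown. Its size is $c=\eps^6$ for a register and $c=\eps^{13}$ for a
compensator, and its profile is $cy/2$ (we use the notation for row bundles
throughout). The blocks of the input taps are pairwise disjoint. All other taps
have size $\nu$. They and the shared tiles of the products are called
\emph{outputs}. We choose the outputs so that the states cancel.
\begin{itemize}
\item Suppose a register of weight $\lambda^+$, holding $v$, feeds the $\chi$-input
of a bundle of weight $\lambda$. It gets a tap on the site of that bundle, with
profile
\[
f(x)=-\frac{d\lambda c}{4\lambda^+}\cdot\frac{u_\chi(x)}v .
\]
By~\eqref{eq:tap} the variable terms on the input block cancel. The ratio
$u_\chi(x)/v$ is $x$ or $1/\kappa$. If the bundle fed is a register, then
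$\lambda/\lambda^+\le\eps^3$, so $|f|\le\nu/2$. If it is a compensator, then
$|f|=O(\eps^{10})\le\nu/2$.
\item On the input block of $\mathsf A_{k+1}$, the product contributes the variable
term $-\eps^6\lambda_k\nu^2\delta_k^2xy$ and the input tap contributes
$\eps^6\lambda_{k+1}\nu\delta_{k+1}xy$. These cancel by the choice of $\lambda_k$.
\item The register $\mathsf P_i$ gets a tap on all special columns of the test
tile, with profile $f(y)=\frac{\nu^2}{2\kappa}a^*(x)a^*(y)\Sigma_{xy}$, where
$x=(i,1)$. Then $|f|=O(\nu\eps^2)$, and the tap cancels the term in $\delta^2$ of
$T$ on the rows $(i,\pm1)$.
\end{itemize}
Let $M=T+\sum_wF_w$, where from now on $w$ ranges over the tiles other than the
test tile. By these cancellations, $M$ is the matrix obtained by setting all
$\delta_k$ and $\delta$ to zero, except on the input block of $\mathsf A_0$, where
$\delta_0$ appears. In particular $M$ can be written down in polynomial time,
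although its summands cannot.

\subsection{Exact cancellation of the entropy}\label{sec:cancel}

\begin{lemma}\label{lem:cancel}
One can compute in polynomial time weights $\lambda'_k$, with $\lambda_k'/\nu$ and
$\nu/\lambda_k'$ both $O(1)$, and a log-form $\Theta_1$ such that
\[
\sum_wh(F_w)=\Theta_1+\eps\mu_T\Bigl[c_1\delta^2+c_2\delta^4
+c_1\nu^{-4}\delta^6\Bigl(\frac1{15}+O(\delta_m^2)\Bigr)\Bigr].
\]
\end{lemma}

\begin{proof}
We evaluate each $h(F_w)$ by~\eqref{eq:hprod}. Here ``const'' stands for a
log-form computable in polynomial time.

In a row register holding $\delta_k$ we have $\mu(a_w)=L+2\nu$ and
$h(a_w)=\text{const}-\nu\psi(\delta_k)$. So a register of weight $\lambda$
contributes $-\lambda\nu\sigma\psi(\delta_k)$, where $\sigma$ is the sum of
$\mu(b_w)$ over its tiles. This number lies in $[2L^2,3L^2]$ and does not depend on
the profiles. The same holds for column registers.

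In $\mathsf E_k$, a tile of type $\tau$ has
$\mu(a_w)=(L+2\nu)(1+\tau_1\tau_2\delta_{k+1})$. The entropy of a product
distribution is additive, that is,
\[
\sum_{s,s'=\pm1}\eta\bigl((1+s\delta_k)(1+s'\delta_k)\bigr)=4\psi(\delta_k).
\]
Hence over four tiles, one of each type, the sum of $\mu(a_w)$ is constant and
\[
\sum h(a_w)=\text{const}+2(L+2\nu)\,\psi(\delta_{k+1})-8\nu\,\psi(\delta_k).
\]
The positive sign of $\psi(\delta_{k+1})$ is the purpose of the compensator. Its
tiles split into $L$ such quadruples, namely the three input taps and $L-3$ others.
Within each quadruple the vectors $b_w$ agree up to a permutation. The values of
$\mu(b_w)$, one from each quadruple, sum to $\sigma'=L^2+6\eps^{13}$. Altogether,
\[
\sum_wh(F_w)=\text{const}-\sum_{k=0}^{m+1}N_k\psi(\delta_k)
+\sum_{k=0}^m2(L+2\nu)\sigma'\lambda'_k\,\psi(\delta_{k+1}).
\]
Here $N_k$ is the sum of $\lambda\nu\sigma$ over the registers holding $\delta_k$,
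plus $8\nu\sigma'\lambda_k'$ if $k\le m$. Put
\[
N^+=\eps\mu_Tc_1\nu^2,\qquad N^-=\kappa^{-2}\bigl(N^+/6-\eps\mu_Tc_2\nu^4\bigr).
\]
Both are positive and $O(\eps\nu)$. For $k=m,m-1,\dots,0$ in turn, define
$\lambda'_k$ by requiring that $2(L+2\nu)\sigma'\lambda'_k$ equal
\[
N_{m+1}-N^-\ \ (k=m),\qquad N_m+N^+\ \ (k=m-1),\qquad N_{k+1}\ \ (k<m-1).
\]
By induction, $N_k$ and $\lambda'_k$ lie within a factor $O(1)$ of $\nu$, and they
have polynomial length. Since $\psi(\delta_0)$ is a log-form, we are left with
\[
\sum_wh(F_w)=\Theta_1+N^+\psi(\delta_m)-N^-\psi(\kappa\delta_m^2).
\]
Expand $\psi$ and substitute $\delta_m=\delta/\nu$.
\end{proof}

\subsection{A dual certificate}

Call $a\otimes b$ \emph{close} to a tile if it is supported in that tile and the
probability vectors $a,b$ each give mass at most $1/10$ to special indices.

\begin{lemma}\label{lem:far}
Suppose that $\phi\ge2\ln L-1$ on the anchor entries of the support of $M$, and
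$\phi\ge\frac12\ln(1/\eps)$ on its other entries. Then~\eqref{eq:dual} holds
whenever $a\otimes b$ is not close to any tile.
\end{lemma}

\begin{proof}
If the support of $a\otimes b$ lies in no tile, then Lemma~\ref{lem:rect} shows
that the sum of $e^{-\phi}$ over it is at most $64e/L+O(\sqrt\eps)<1$. Gibbs'
inequality gives~\eqref{eq:dual}. If $a$ or $b$ has special mass above $1/10$, then
$a^\top\phi b\ge\frac1{20}\ln(1/\eps)$, which exceeds the logarithm of the number
of entries of $M$.
\end{proof}

Let $a_w^*,b_w^*$ be the normalized factors of $F_w$. Each gives total mass at most
$\eps^5$ to the special indices of $w$, and mass at least $\eps^{14}$ to each of
them. For a price $\phi$ put $\Delta_w=\phi+\ln(a_w^*\otimes b_w^*)$ on the tile. We
say that $\phi$ \emph{fits} $w$ if
\begin{enumerate}
\item[(i)] $\Delta_wb_w=0$ and $a_w^\top\Delta_w=0$;
\item[(ii)] $|\Delta_w|\le1/10$ on the anchor and mixed entries of $w$;
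\item[(iii)] $0\le\phi\le2\eps^{-2}$ on the special entries of $w$.
\end{enumerate}

\begin{lemma}\label{lem:close}
If $\phi$ fits $w$, then $\ip\phi{F_w}=h(F_w)$, and~\eqref{eq:dual} holds whenever
$a\otimes b$ is close to $w$.
\end{lemma}

\begin{proof}
Write $r=a-a_w^*$, $r'=b-b_w^*$, $D=D(a\|a_w^*)$ and $D'=D(b\|b_w^*)$. By (i),
\[
a^\top\phi b-h(a)-h(b)=D+D'+r^\top\Delta_wr',
\]
which gives the first claim. For the second we bound $r^\top\Delta_wr'$ from below
in three parts, using Pinsker's inequality $\|r\|_1\le\sqrt{2D}$. By (ii), the
anchor and mixed entries contribute at least $-(D+D')/10$.

Let $t_-$ and $t_+$ be the sums of the negative and positive parts of $r$ over the
special rows. Since $g(t)\ge t^2/2$ for $t\le0$, the Cauchy--Schwarz inequality
gives $t_-\le\sqrt{2\eps^5D}$, and likewise for columns. On special entries
$|\Delta_w|\le2\eps^{-2}$. So those with $r(x)<0$ or $r'(y)<0$ contribute at least
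$-4\sqrt\eps\,(D+D')$.

On the remaining entries we use $\Delta_w\ge-28\ln(1/\eps)$. By convexity,
$D\ge\eps^5g(t_+/\eps^5)$. The function $g(t)/t^2$ is decreasing,
$g(t)\ge t(\ln t-1)$, and $t_+\le1/10$. Therefore
\[
D\ge100\,t_+^2\,\eps^5g\bigl(\eps^{-5}/10\bigr)\ge40\,t_+^2\ln(1/\eps),
\]
and likewise for columns. So these entries contribute at least $-0.35(D+D')$. The
three losses add up to less than $D+D'$.
\end{proof}

\begin{lemma}\label{lem:prices}
For a no-instance, $\phi_T$ extends to a price $\phi$ that fits every $w$ and
satisfies the hypothesis of Lemma~\ref{lem:far}.
\end{lemma}

\begin{proof}
On the test tile the hypothesis of Lemma~\ref{lem:far} holds by
Proposition~\ref{prop:test}(b), and $\phi_T\le\eps^{-2}$. Every other special entry
of the support lies in the block of exactly one input tap. On the block of a
$\chi$-input of size $c$ we shall put
\begin{equation}\label{eq:input}
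\phi(x,y)=\ln\frac{L^2}{\nu c}+y\,\xi_\chi(x),\qquad \xi_\chi(x)=O(\eps).
\end{equation}
Then all special entries have prices between $\frac12\ln(1/\eps)$ and $\eps^{-2}$.
In particular (iii) holds, and $\Delta_w=O(\eps^{-2})$ on special entries.

\emph{Special rows.} For a special row $x$ of $w$, the condition
$(\Delta_wb_w)(x)=0$ says that the average of $\phi(x,\cdot)$ over the anchor
columns of $w$ equals
\[
\theta_w(x)=\ln\frac{\mu(a_w)\mu(b_w)}{a_w(x)}
-\frac1L\sum_{y\text{ special}}b_w(y)\Delta_w(x,y).
\]
In a fixed bundle we give $\phi(x,\cdot)$ this constant value. In a mobile bundle,
suppose that the \emph{balance equations}
\begin{equation}\label{eq:balance}
\sum_w\chi(\tau_w)\,\theta_w(x)=0\qquad(\chi\text{ nontrivial})
\end{equation}
hold, the sum being over the tiles of the bundle. They say that the mean of
$\theta_w(x)$ over the tiles of a type is the same number $\bar\theta$ for all
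types. Two lines of different directions meet exactly once. So
\[
\phi(x,y)=\bar\theta+\sum_{w\ni y}\bigl(\theta_w(x)-\bar\theta\bigr)
\]
has the required average on every line.

\emph{Solving the balance equations.} Treat the compensators and the $\mathsf P_i$
first, and then $\mathsf B_{m+1},\mathsf A_{m+1},\mathsf D_m,\mathsf C_m,
\mathsf B_m,\dots,\mathsf A_0$. When a bundle is treated, the special entries of
its outputs already have prices. Let $\theta^0=\ln(L(L+2\nu)/\nu)$. There are three
kinds of tiles.
\begin{itemize}
\item A tile without special columns has $\theta_w=\theta^0+O(\delta_0)$.
\item An output tile has $b_w(y)=O(\nu)$ on special columns, so
$\theta_w=\theta^0+O(\delta_0+\nu\eps^{-2})$.
\item The tile of type $\tau$ in a $\chi$-input has
$b_w(y)=c(1+\chi(\tau)y/2)$. Neither $\mu(b_w)$ nor $\sum_y\eta(b_w(y))$ depends on
$\tau$. By~\eqref{eq:input},
\[
\theta_w(x)=\theta^0+\theta^1-\frac cL\,\chi(\tau)\,\xi_\chi(x)+O(\delta_0),
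\]
where $\theta^1=O(c)$ does not depend on $\tau$.
\end{itemize}
No error term depends on the unknowns $\xi_\chi$. By the orthogonality of
characters, \eqref{eq:balance} becomes $(dc/L)\,\xi_\chi(x)=O(\eps^7)$ for a
register, where $c=\eps^6$. A compensator has no outputs, so for it the right side
is $O(\delta_0)=O(\eps^{14})$, while $c=\eps^{13}$. In both cases there is a
solution with $\xi_\chi(x)=O(\eps)$.

It follows that $\theta_w=\theta^0+O(\eps)$ throughout a mobile bundle, so that
$\Delta_w=O(\eps)$ on its mixed entries. In a fixed bundle
$\Delta_w=O(\eps^6\cdot\eps^{-2})$ on the mixed entries. Special columns are
handled in the same way. Each mixed entry belongs to just one bundle, so there is
no conflict.

\emph{Anchors.} For an anchor row $x$ and an anchor column $y$ of $w$, let
\[
s(x)=\sum_{y'\text{ special}}b_w(y')\Delta_w(x,y'),\qquad
s'(y)=\sum_{x'\text{ special}}a_w(x')\Delta_w(x',y).
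\]
By the conditions already met, $\sum_xs(x)$ and $\sum_ys'(y)$ are equal: both are
minus the sum of $(a_w\otimes b_w)\Delta_w$ over the special entries. Call this
number $s_0$. An anchor entry lies in only one tile, so we may set
$\Delta_w(x,y)=s_0/L^2-(s(x)+s'(y))/L$. This completes (i), and these values are
$O(\eps)$, which gives (ii). The lower bounds required in Lemma~\ref{lem:far}
follow from (ii) and~\eqref{eq:input}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:J}]
Let $\Theta=\Theta_1+2\mu_Th(a^*)$. By Lemma~\ref{lem:cancel},
\[
\sum_wh(F_w)+V=\Theta+\eps\mu_Tc_1\nu^{-4}\delta^6
\Bigl(\frac1{15}+O(\delta_m^2)\Bigr).
\]
For a yes-instance, decompose $M$ into the tiles $F_w$ and the components from
Proposition~\ref{prop:test}(a). The factor $\nu^{-4}$ dominates the constant in
$O(\eps\mu_T\delta^6)$, so $S(M)\ge\Theta+\eps\mu_T\delta^6$.

For a no-instance, the price of Lemma~\ref{lem:prices} satisfies~\eqref{eq:dual}
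everywhere, by Lemmas~\ref{lem:far} and~\ref{lem:close} and
Proposition~\ref{prop:test}(b). Using $\delta\le\eps^{100}\gamma$, we obtain
\[
S(M)\le\ip\phi M=\sum_wh(F_w)+\ip{\phi_T}T
\le\Theta+\eps\mu_T\Bigl[O(\nu^{-4}\delta^6)-\frac{\gamma\delta^4}{25}\Bigr]
\le\Theta-\eps\mu_T\delta^6.\qedhere
\]
\end{proof}

\section{Hardness of the exact common information rate}\label{sec:exact}

\begin{proposition}\label{prop:exact}
Proposition~\ref{prop:J} holds with $\overline S$ in place of $S$.
\end{proposition}

\begin{proof}
We pad the table so that the excess becomes linear near every tile. Let $F_w^0$
denote a tile with all $\delta_k$ and $\delta$ set to zero. For each input block,
and for each block formed by two test rows $(i,\pm1)$ and all special test columns,
add one tile with two fixed bundles. Its special entries are that block, and its
special values are all $\nu$. Its weight is chosen so that its entries on the block
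are four times the largest entry there of the old zero-state matrix. Let $M$ be the
new sum. The added tiles change $\Theta_1$ by a log-form.

\emph{The excess.} Consider any tile $w$, now including the test tile. Let $d,d'$
be the numbers of types of its two bundles, counting $1$ for a fixed bundle. Then
$dd'\le4$. On the tile, $\ln M$ is the sum of a function of the row, a function of
the column, and a matrix $\omega_w$ that vanishes off the special entries. On them,
\[
\omega_w=\ln\frac M{dd'F^0_w},\qquad 0\le\omega_w=O(\ln(1/\eps)),
\]
where the lower bound is due to the padding. If $a\otimes b$ is close to $w$, some
coupling of $a$ and $b$ avoids the special entries, and such a coupling is optimal.
Hence
\begin{equation}\label{eq:ex}
\ex(a\otimes b)=a^\top\omega_wb .
\end{equation}

The number $\Xi=\ip{\omega_T}T+\sum_{w\ne T}\ip{\omega_w}{F_w}$ is a log-form
computable in polynomial time. To see this, note that the input block of
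$\mathsf A_0$ involves only $\delta_0$. Every other input block carries a constant
value of $M$, and on the special test entries $M$ does not depend on the signs in
the two indices. So for a tile of a register, $\omega_w$ is constant along the site
of the register, and the terms odd in $\delta_k$ cancel. The same applies to $T$,
since $\Sigma$ is odd in each sign. For the four tiles of an input of a
compensator, $\sum_yb_w(y)\omega_w(x,y)$ depends neither on $x$ nor on the type, and
the sum of $a_w(x)$ over the types is $4\nu$.

\emph{Yes-instances.} By~\eqref{eq:ex}, the decomposition used in
Proposition~\ref{prop:J} has total excess $\Xi$. So
$\overline S(M)\ge\Theta-\Xi+\eps\mu_T\delta^6$.

\emph{No-instances.} We construct a price $\phi$ that satisfies the hypothesis of
Lemma~\ref{lem:far}, such that $\phi+\omega_T=\phi_T$ on the test tile and
$\phi+\omega_w$ fits each other tile $w$. On the special test entries put
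\[
\phi=\phi_T-\omega_T=\ln(\mu_T/M)+\Delta_T .
\]
On an input block of a bundle of weight $\lambda$, replace~\eqref{eq:input} by
\[
\phi(x,y)=\ln\bigl(dL^2\lambda/M(x,y)\bigr)+y\,\xi_\chi(x).
\]
The weights in Table~\ref{tab:net} give $M=O(\eps^2\mu_T)$ in the first case and
$M=O(\eps^{12}\lambda)$ in the second. So these prices again lie between
$\frac12\ln(1/\eps)$ and $\eps^{-2}$, and (iii) holds for $\phi+\omega_w$.

Now repeat the proof of Lemma~\ref{lem:prices} with $\phi+\omega_w$ in the
definition of $\Delta_w$. For tiles outside the input taps, that proof used only
the bound $\Delta_w=O(\eps^{-2})$ on special entries. For an input tile of type
$\tau$, the price $\phi+\omega_w$ is~\eqref{eq:input} minus
$\ln(1+\chi(\tau)y/2)$. This changes only $\theta^1$, by an amount $O(c)$ that does
not depend on $\tau$. So the construction goes through.

We obtain $h(a)+h(b)-\ex(a\otimes b)\le a^\top\phi b$ for all $a\otimes b$ supported
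in $M$. For close products this follows from~\eqref{eq:ex} together with
Lemma~\ref{lem:close} or Proposition~\ref{prop:test}(b). For the others it follows
from Lemma~\ref{lem:far} and $\ex\ge0$. Therefore
\[
\overline S(M)\le\ip\phi M=\sum_{w\ne T}h(F_w)+\ip{\phi_T}T-\Xi
\le\Theta-\Xi-\eps\mu_T\delta^6 .
\]
The required threshold is $\Theta-\Xi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
The sum $\sum_e\eta(M(e))$ is a log-form. So Propositions~\ref{prop:G},
\ref{prop:J} and~\ref{prop:exact}, followed by Lemma~\ref{lem:threshold}, map an
instance of \Quad\ to a table $p$ and an integer $r$. Yes-instances have
$Q(p)\le r$, strictly for $J$ and $\Gb$. No-instances have
$Q(p)\ge r+2^{-2^{\poly(n)}}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:complete}}\label{sec:upper}

Hardness was shown in the last proof. For membership we must evaluate logarithms to
exponentially many bits with a short existential formula. We use two classical
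facts about the arithmetic--geometric mean~\cite[Chapter~7]{BB}. First,
\[
\frac{\pi}{2\operatorname{AGM}(1,y)}=\ln\frac4y+O(y)\qquad(y\to0).
\]
Second, for $2^{-2B}\le y\le1$, $O(\log B)$ steps of the iteration give
$\operatorname{AGM}(1,y)$ to relative error $2^{-B}$. Let $B=2^{k'}$ and
$y=4\cdot2^{-B}$; both are defined by short formulas, using repeated doubling and
squaring. For $2^{-B}\le t\le1$,
\[
\log_2\frac1t=B\Bigl(\frac{\operatorname{AGM}(1,y)}{\operatorname{AGM}(1,yt)}-1\Bigr)
+O(B2^{-B}).
\]
Each step of the iteration needs one square root. So an existential formula of size
$\poly(k')$ defines $\log_2t$ on this range to within $O(B2^{-B})$. It also defines
$t\log_2t$ to this accuracy on all of $[0,1]$, if we use the value $0$ for
$t<2^{-B}$. Take $k'$ larger than $k$ plus the input length plus a constant.

For a fixed list of product distributions, each of the three objectives is concave
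in the mixing weights. Hence it suffices to consider decompositions
$p=\sum_im_i\,a_i\otimes b_i$ with at most as many components as $p$ has entries.
Guess such a decomposition. For $\Gb$, also guess functions $f_i,f'_i$ such that
$f_i(x)+f'_i(y)$ is at least the computed value of $-\log_2p(x,y)$ on the support
of the $i$-th component. By linear programming duality, the least value of
$\ip{a_i}{f_i}+\ip{b_i}{f_i'}$ is the maximum over couplings in Yu's formula, up to
the rounding error. Accept if the computed objective is at most
$r+\frac12\,2^{-2^k}$. This is an existential sentence of polynomial size, true if
$Q(p)\le r$ and false if $Q(p)\ge r+2^{-2^k}$.\qed

\section{Comparison with earlier results and open problems}\label{sec:open}

The reductions of~\cite{BV} have inverse-polynomial gaps, and their yes-instances
are certified by a rectangle or an exact cover. Theorem~\ref{thm:hard} shows that,
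unless $\NP=\ER$, no certificates of polynomial length exist for general tables,
whatever their format. Theorem~\ref{thm:complete} shows that $\ER$ is exactly the
class reached when the accuracy is doubly exponential. Two questions remain.
\begin{enumerate}
\item \emph{Removing the promise.} We have not shown that the problems of
Theorem~\ref{thm:hard} belong to $\ER$. They can be expressed in the real
exponential field, so they are decidable if Schanuel's conjecture holds~\cite{MW}.
Membership in $\ER$ would follow if $|Q(p)-r|$ were always either zero or at least
$2^{-2^{\poly}}$. Is it decidable unconditionally whether $J(p)\le r$?
\item \emph{Uniform tables.} Our tables have entries of very different sizes. Is
deciding $J(p)<r$, for an arbitrary threshold $r$, still $\ER$-hard when $p$ is
uniform on its support?
\end{enumerate}

\end{document}
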